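\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Algebraicity of potential vector fields]
{Algebraic isomonodromic deformations and algebraicity of potential vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato, Mano and Sekiguchi expected that algebraic solutions of the sixth
Painlev\'e equation give algebraic potential vector fields, and they
constructed such vector fields for more than thirty solutions. We prove this
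algebraicity in every dimension, for irreducible semisimple Saito structures
with rational exponents and rational non-resonant weights. It follows from an
algebraicity theorem for Schlesinger systems with residues of rank one.
No classification of algebraic solutions is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Saito structures and potential vector fields}
A Saito structure without metric, in the sense of Sabbah \cite{Sabbah}, is
what remains of a Frobenius structure \cite{Dubrovin} when one keeps the flat
connection and forgets the metric. In flat coordinates, its multiplication is
given by the second derivatives of a vector of functions $(g^1,\ldots,g^n)$,
called the potential vector field. Kato, Mano and Sekiguchi \cite{KMS2020}
showed that generic Saito structures correspond to isomonodromic deformations
of Okubo systems. In dimension three they correspond to solutions of the sixth
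Painlev\'e equation $\mathrm{P_{VI}}$. See \cite{AL} and \cite{KMSh} for the
related notions of bi-flat $F$-manifold and almost duality.

\subsection{Algebraic isomonodromic deformations}
An algebraic isomonodromic deformation gives a finite orbit of the braid group
on conjugacy classes of monodromy representations. This is the basis of the
work of Dubrovin--Mazzocco \cite{DM} and Boalch \cite{Boalch} on algebraic
solutions of $\mathrm{P_{VI}}$, and of their classification by
Lisovyy--Tykhyy \cite{LT}. Cousin \cite{Cousin} proved in every rank that,
under mild local assumptions, a finite orbit conversely gives an algebraic
deformation of the logarithmic connection.

\subsection{Potential vector fields of algebraic solutions}
In \cite{KMS2018}, Kato, Mano and Sekiguchi expressed the expectation that the
potential vector field of an algebraic solution of $\mathrm{P_{VI}}$ is given
by polynomials or algebraic functions. They confirmed it by explicit
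computation for more than thirty inequivalent solutions.

This is not a formal consequence of the results recalled above. An algebraic
solution determines the linear system algebraically only up to conjugation by
a diagonal matrix. The flat coordinates depend on that matrix, whose entries
are exponentials of abelian integrals on the solution curve. The curve may
have positive genus, so the local exponents of these integrals do not decide
the question. One has to control all of their periods.

\subsection{Aim and results of the paper}
Our aim is to prove the expected algebraicity uniformly and in all dimensions.
Consider an irreducible semisimple Saito structure whose exponents are
rational and whose weights are pairwise incongruent modulo $\Z$. We show that
\emph{its potential vector field is algebraic if and only if its weights are
rational and its isomonodromic deformation is algebraic}
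(Theorem \ref{thm:saito}). The case of $\mathrm{P_{VI}}$ is
Corollary \ref{cor:pvi}.

The argument has a group theoretic part and an analytic part.
In \S\ref{sec:tuples} we study tuples of pseudo-reflections with finite braid
orbit, and prove that a symmetry of the group they generate has finite
projective order if it commutes with their product (Theorem \ref{thm:group}).
In \S\ref{sec:schlesinger} we deduce that a solution of the Schlesinger
equations with residues of rank one is algebraic as soon as its conjugation
invariants are (Theorem \ref{thm:schlesinger}). Both theorems require
irreducibility and conditions on the local data, which are stated there.
Saito structures are treated in \S\ref{sec:saito} and $\mathrm{P_{VI}}$ in
\S\ref{sec:pvi}.

The statement fails if congruent weights are allowed (\S\ref{sec:resonant}).
We do not decide whether the rationality of the exponents can be omitted when
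the weights are rational.

\subsection{Conventions}
Manifolds, varieties and vector spaces are complex. A holomorphic function of
$u_1,\ldots,u_n$ is called algebraic if it is algebraic over
$\C(u_1,\ldots,u_n)$. Paths are composed so that monodromy is a homomorphism.

\section{Pseudo-reflections with finite braid orbit}\label{sec:tuples}
In \S\ref{sec:admissible} we introduce the class of tuples to be studied.
In \S\ref{sec:omit} we show that it is stable under omitting an entry.
This allows an induction in \S\ref{sec:traces}, which gives arithmetic
information on all traces. The main result is in \S\ref{sec:normalizer}.

\subsection{Admissible tuples}\label{sec:admissible}
Let $V$ be a vector space of dimension $m$. A tuple $r=(r_1,\ldots,r_n)$ in
$GL(V)$ is a representation of the free group on $n$ letters, so it has a
character. The braid group acts on tuples through the elementary moves
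\begin{equation}\label{move}
(\ldots,a,b,\ldots)\longmapsto(\ldots,b,b^{-1}ab,\ldots).
\end{equation}
They preserve the product $c=r_1\cdots r_n$ and the group
$G=\langle r_1,\ldots,r_n\rangle$.

\begin{definition}
A tuple $r$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $\operatorname{rank}(r_i-1)\le1$ for all $i$.
\item[(A2)] The numbers $\zeta_i=\det r_i$ and the eigenvalues of $c$ are
roots of unity.
\item[(A3)] Only finitely many characters occur in the braid orbit of $r$.
\end{enumerate}
\end{definition}

Admissibility is preserved by the moves \eqref{move}. It passes to the
composition factors of $V$, since a character determines its composition
factors up to isomorphism.

\subsection{Omitting an entry}\label{sec:omit}
The use of twists to produce roots of unity from a finite orbit is familiar
from \cite{DM}, \cite{Michel} and \cite{LT}. We need it in the following form.

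\begin{lemma}\label{lem:omit}
A tuple obtained from an admissible tuple by omitting one entry is admissible.
\end{lemma}

\begin{proof}
By \eqref{move} we can carry any entry to the last place without changing the
others. So we may suppose that $r_n$ is omitted. The only point to check is
that the eigenvalues of $c'=r_1\cdots r_{n-1}$ are roots of unity. For this we
may assume that $V$ is irreducible and that $r_n\ne1$. Write
$r_n=1+a\otimes\alpha$ with $a\in V$, $\alpha\in V^*$.

The full twist on the first $n-1$ strands conjugates $r_1,\ldots,r_{n-1}$ by
$(c')^{\pm1}$ and fixes $r_n$. By (A3), some power of it fixes the character
of $r$. Since $V$ is irreducible, there exist $N\ge1$ and $g\in GL(V)$ with
\[
gr_ig^{-1}=(c')^Nr_i(c')^{-N}\quad(i<n),\qquad gr_ng^{-1}=r_n .
\]
By the second equation, $\alpha\circ g$ is a multiple of $\alpha$. We rescale
$g$ so that $\alpha\circ g=\alpha$. By the first equation, $h=g^{-1}(c')^N$
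commutes with $r_1,\ldots,r_{n-1}$.

Let $V_\eta$ be the generalized eigenspace of $h$ for an eigenvalue $\eta$.
It is stable under $r_1,\ldots,r_{n-1}$. If $\mu$ is an eigenvalue of $c'$ on
$V_\eta$, there is $v\ne0$ with $c'v=\mu v$ and $hv=\eta v$. Then
$gv=\mu^N\eta^{-1}v$. If $\mu^N\ne\eta$, the equation
$\alpha(gv)=\alpha(v)$ gives $\alpha(v)=0$. In that case
$cv=c'r_nv=\mu v$, and $\mu$ is a root of unity by (A2).

Thus every eigenvalue of $c'$ on $V_\eta$ is a root of unity or an $N$-th root
of $\eta$. Their product is a root of unity, because
$\det(r_i|_{V_\eta})\in\{1,\zeta_i\}$. So if an $N$-th root of $\eta$ occurs,
then $\eta$ is a root of unity. This proves the lemma.
\end{proof}

\subsection{Traces}\label{sec:traces}

\begin{proposition}\label{prop:traces}
Let $r$ be admissible. Then there is a cyclotomic field $K$, with ring of
integers $\mathcal{O}_K$, such that
\[
\tr g\in\mathcal{O}_K,\qquad \tr g^{-1}=\overline{\tr g}\qquad(g\in G).
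\]
\end{proposition}

\begin{proof}
We treat the two assertions together. Let $G$ act on $V\oplus V^*$, regarded
as a free module over the ring $\C\times\C$, and let $T$ be the trace over
this ring. Then $T(g)=(\tr g,\tr g^{-1})$. Consider the subring
\[
R=\{(x,\bar x)\mid x\text{ is a cyclotomic integer}\}\subset\C\times\C .
\]
The elements $\xi_i=(\zeta_i,\zeta_i^{-1})$ are units of $R$. Let $N_i$ denote
the action of $r_i-1$ on $V\oplus V^*$. By (A1), for all endomorphisms $P,Q$
of this module,
\begin{equation}\label{rankone}
\begin{gathered}
T(N_i)=\xi_i-1,\qquad r_i^{-1}=1-\xi_i^{-1}N_i,\\
T(N_iPN_iQ)=T(N_iP)\,T(N_iQ).
\end{gathered}
\end{equation}
Call $T(N_{i_1}\cdots N_{i_k})$ a \emph{cycle} of length $k$ if the indices
are distinct. By \eqref{rankone}, every $T(g)$ is a polynomial in the cycles
with coefficients in $\Z[\xi_1^{\pm1},\ldots,\xi_n^{\pm1}]$. There are
finitely many cycles, so it is enough to show that all of them lie in $R$.

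We use induction on $n$, the case $n=1$ being clear. By Lemma \ref{lem:omit}
and the induction hypothesis, the cycles of length less than $n$ lie in $R$.
By (A2), $T(c)\in R$. Expanding $c=(1+N_1)\cdots(1+N_n)$, we find
\begin{equation}\label{increasing}
T(N_1\cdots N_n)\in R .
\end{equation}
These two conclusions hold for every tuple in the braid orbit of $r$. If
$n=2$, there is no other cycle to consider.

Let $n\ge3$. We let the entries keep their labels during a move, so that
\eqref{move} exchanges the places of two labels $i,j$ and replaces $N_i$ by
$r_j^{-1}N_ir_j$. Any cycle of length $n$ can be written as
\[
Z=T(N_iQ_1N_jQ_2),
\]
where $Q_1,Q_2$ are products of the remaining $N_l$, not both empty. Let $Z'$
be the cycle with the same order of labels after the move. By
\eqref{rankone},
\begin{equation*}
\begin{split}
Z'=Z&+T(N_jQ_1)\,T(N_jQ_2N_i)-\xi_j^{-1}\,T(N_jN_iQ_1)\,T(N_jQ_2)\\
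&-\xi_j^{-1}\,T(N_jN_i)\,T(N_jQ_1)\,T(N_jQ_2).
\end{split}
\end{equation*}
The last term involves only cycles of length less than $n$. So does the
second term, unless $Q_1$ is empty, in which case it equals $(\xi_j-1)Z$. So
does the third term, unless $Q_2$ is empty, in which case it equals
$(\xi_j^{-1}-1)Z$. Hence
\[
Z'-\xi_j^{\,\epsilon}Z\in R\quad\text{for some }\epsilon\in\{0,1,-1\},
\]
and $Z\in R$ if and only if $Z'\in R$. By a sequence of moves we can put the
labels in any prescribed order. So \eqref{increasing}, applied to the
resulting tuple, shows that $Z\in R$.
\end{proof}

\subsection{Symmetries commuting with the product}\label{sec:normalizer}

\begin{theorem}\label{thm:group}
Let $r$ be admissible. Assume that $G$ is irreducible and that $c$ has $m$
distinct eigenvalues. If $S\in GL(V)$ satisfies $SGS^{-1}=G$ and $Sc=cS$, then
the ratio of any two eigenvalues of $S$ is a root of unity.
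\end{theorem}

The proof combines the standard construction of an order from integral traces
\cite{Bass} with Kronecker's theorem, as in Deligne's proof that rank one
summands of integral variations of Hodge structure have finite order
\cite[\S4.2]{HodgeII}.

\begin{proof}
Take $K$ as in Proposition \ref{prop:traces}, large enough to contain the
eigenvalues $\mu_1,\ldots,\mu_m$ of $c$. Let $\mathcal{A}$ and $\mathcal{L}$
be the spans of $G$ in $\operatorname{End}V$ over $K$ and over
$\mathcal{O}_K$. By Burnside's theorem, $G$ contains a basis of
$\operatorname{End}V$. The dual basis for the trace form lies in
$\mathcal{A}$, and each element of $G$ has coordinates in $\mathcal{O}_K$ with
respect to it. Hence $\mathcal{A}\otimes_K\C=\operatorname{End}V$, and
$\mathcal{L}$ is finitely generated over $\mathcal{O}_K$.

Define a conjugate linear anti-involution of $\mathcal{A}$ by
\[
\iota\Big(\sum a_g\,g\Big)=\sum\bar a_g\,g^{-1}.
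\]
It is well defined. Indeed, if $\sum a_gg=0$, then for every $h\in G$ the
trace of $(\sum\bar a_gg^{-1})h^{-1}$ is the complex conjugate of
$\sum a_g\tr(hg)=0$. Conjugation by $S$ is an automorphism of $G$. So it
preserves $\mathcal{L}$ and commutes with $\iota$.

The element $c$ has finite order, say $d$. Its spectral projectors
\[
p_j=\frac1d\sum_{l=0}^{d-1}\mu_j^{-l}c^l\in\mathcal{A}
\]
have rank one and are fixed by $\iota$. Since $S$ commutes with $c$, we have
$S=\sum\chi_jp_j$ with $\chi_j\in\C^*$. Fix $j,k$ and put
$\lambda=\chi_j/\chi_k$. Conjugation by $S$ acts by $\lambda$ on the
one-dimensional $K$-vector space $p_j\mathcal{A}p_k$, and it preserves the
nonzero finitely generated module $\mathcal{L}\cap p_j\mathcal{A}p_k$. Thus
$\lambda\in\mathcal{O}_K$. Since $\iota$ maps $p_j\mathcal{A}p_k$ onto
$p_k\mathcal{A}p_j$, we also have $\bar\lambda=\lambda^{-1}$.

Complex conjugation commutes with all automorphisms of $K$. So every Galois
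conjugate of the algebraic integer $\lambda$ has absolute value one, and
$\lambda$ is a root of unity by Kronecker's theorem.
\end{proof}

\section{Schlesinger systems with residues of rank one}\label{sec:schlesinger}
The result of this section is stated in \S\ref{sec:setting}. In
\S\ref{sec:gauge} we reduce it to the algebraicity of a diagonal matrix $P$.
We show that $P$ has finite monodromy in \S\ref{sec:finite} and moderate
growth in \S\ref{sec:regular}.

\subsection{Setting}\label{sec:setting}
Let $A_1(u),\ldots,A_n(u)$ be holomorphic $m\times m$ matrices on a small ball
in the space of $u=(u_1,\ldots,u_n)\in\C^n$ with distinct entries. We assume
the Schlesinger equations
\begin{equation}\label{schlesinger}
dA_i=\sum_{l\ne i}[A_l,A_i]\,d\log(u_i-u_l),
\end{equation}
which express the integrability of
\begin{equation}\label{pfaff}
dY=\sum_{i=1}^nA_i\,d\log(z-u_i)\;Y .
\end{equation}
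The traces $\tr A_i$ and the matrix $\Lambda=\sum A_i$ are constant. So is the
conjugacy class of the monodromy of \eqref{pfaff} in the variable $z$.

\begin{theorem}\label{thm:schlesinger}
Assume the following conditions.
\begin{enumerate}
\item[(i)] Each $A_i$ has rank at most one and rational trace.
\item[(ii)] The $m$ eigenvalues of $\Lambda$ are rational and pairwise
incongruent modulo $\Z$.
\item[(iii)] The monodromy of \eqref{pfaff} in $z$ is irreducible.
\end{enumerate}
If all the functions $\tr(A_{i_1}\cdots A_{i_k})$ are algebraic, then all the
entries of $A_1,\ldots,A_n$ are algebraic.
\end{theorem}

For the rest of this section we assume these hypotheses. After a constant
conjugation, $\Lambda$ is diagonal.

\subsection{An algebraic gauge}\label{sec:gauge}
Draw an arrow $j\to k$ for each entry $(A_i)_{jk}$ which is not identically
zero. By (iii), no proper nonzero coordinate subspace is invariant under all
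$A_i$. So any vertex can be reached from any other by a directed path. Let
$P_j$ be the product of the entries along a chosen path from $m$ to $j$, and
$Q_j$ the product along a chosen path from $j$ to $m$, with $P_m=Q_m=1$. Set
\[
P=\diag(P_1,\ldots,P_m),\quad \tilde A_i=PA_iP^{-1},\quad
\tau=dP\,P^{-1}=\diag(\tau_1,\ldots,\tau_m).
\]

\begin{lemma}\label{lem:gauge}
The entries of $\tilde A_i$ and the coefficients of $\tau$ are algebraic.
\end{lemma}

\begin{proof}
The diagonal matrix units are polynomials in $\Lambda=\sum A_i$. Hence the
product of the entries along a closed path is the trace of a polynomial in
$A_1,\ldots,A_n$, and it is algebraic. This applies to the numerator and the
denominator of
\[
(\tilde A_i)_{jk}=\frac{P_j\,(A_i)_{jk}\,Q_k}{P_kQ_k}.
\]
For a nonzero entry, \eqref{schlesinger} gives
\[
d\log(A_i)_{jk}=\sum_{l\ne i}
\frac{[\tilde A_l,\tilde A_i]_{jk}}{(\tilde A_i)_{jk}}\,d\log(u_i-u_l).
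\]
Each $\tau_j$ is a sum of such forms.
\end{proof}

It remains to prove that $P$ is algebraic. By Lemma \ref{lem:gauge}, there is
a smooth connected variety $X$, finite and \'etale over a Zariski open subset
of $\{u\mid u_i\ne u_l\text{ for }i\ne l\}$, on which $\tilde A_i$ and $\tau$
are regular. We may shrink $X$ whenever necessary. On
\[
\mathcal{Y}=\{(x,z)\in X\times\C\mid z\ne u_i(x)\text{ for all }i\}
\]
we have the algebraic connection
\[
D=d-\sum_{i=1}^n\tilde A_i\,d\log(z-u_i)-\tau .
\]
It is flat, because on an open set it is the transform of \eqref{pfaff} by
$P$. The matrix $P$ continues analytically along all paths in $X$. Its
monodromy is a homomorphism
\[
\chi=\diag(\chi_1,\ldots,\chi_m):\pi_1(X)\to GL_m(\C),\qquad\chi_m=1 .
\]

\subsection{Finiteness of the monodromy}\label{sec:finite}

\begin{lemma}\label{lem:infinity}
On the region $|z|>\max_i|u_i(x)|$, the connection $D$ has a fundamental
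matrix of horizontal sections
\[
H(x,z)\,z^{\Lambda}P(x),
\]
where $H=1+O(z^{-1})$ is holomorphic and single-valued.
\end{lemma}

\begin{proof}
On this region,
\[
D=d-\Lambda\frac{dz}{z}-\tau-\sum_i\tilde A_i\,d\log(1-u_i/z).
\]
By (ii), $\operatorname{ad}\Lambda$ has no nonzero integer eigenvalue. So the
Frobenius method gives a unique gauge transformation $H=1+O(z^{-1})$ which
reduces the $dz$-component of the connection form to $\Lambda\,dz/z$. It is
holomorphic and invertible on the whole region, and single-valued by
uniqueness. The transformed connection has the form
\[
d-\Lambda\frac{dz}{z}-\tau-\sum_{k\ge1}\beta_kz^{-k},
\]
where the $\beta_k$ are matrices of one-forms on $X$. Flatness gives
$k\beta_k+[\Lambda,\beta_k]=0$. Hence $\beta_k=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
The image of $\chi$ is finite.
\end{proposition}

\begin{proof}
The fibration $\mathcal{Y}\to X$ has the continuous section
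$z=1+\sum|u_i(x)|$. So $\pi_1(\mathcal{Y})=F\rtimes\pi_1(X)$, where $F$ is the
free fundamental group of a fibre. Here $\pi_1(X)$ acts on $F$ through Artin's
action of the pure braid group. Its image in that group has finite index,
since $X$ is a finite covering of a Zariski open subset of the configuration
space.

We compute the monodromy of $D$ in the basis of Lemma \ref{lem:infinity}.
Choose standard generators of $F$ whose product is a large circle, and let
$r=(r_1,\ldots,r_n)$ be their monodromy matrices. Then
$c=\exp(2\pi\sqrt{-1}\Lambda)$. Along the section, $z$ is real and positive.
Therefore $\gamma\in\pi_1(X)$ has monodromy $\chi(\gamma)$. It follows that
$\chi(\gamma)$ normalizes $G$ and commutes with $c$. It also follows that a
subgroup of finite index of the braid group fixes the character of $r$. This
is (A3).

The residue $\tilde A_i$ has rank at most one. If its trace is not a nonzero
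integer, $r_i$ is conjugate to $\exp(2\pi\sqrt{-1}\tilde A_i)$. Otherwise
$r_i$ is unipotent, and in the Levelt normal form its nilpotent part is a map
from one eigenspace of $\tilde A_i$ to the other; one of these is a line. In
both cases (A1) holds. Condition (A2) follows from (i) and (ii).

By Theorem \ref{thm:group}, each
$\chi_j(\gamma)=\chi_j(\gamma)/\chi_m(\gamma)$ is a root of unity. Since
$\pi_1(X)$ is finitely generated, the image of $\chi$ is finite.
\end{proof}

\subsection{Regular singularities}\label{sec:regular}
A function with finite monodromy and algebraic logarithmic derivative could
still be the exponential of an algebraic function. We exclude this using the
following results of Deligne \cite[Ch.~II, \S\S4--5]{Deligne}.
\begin{itemize}
\item On a smooth variety, taking horizontal sections is an equivalence
between algebraic flat bundles with regular singularities and local systems.
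Regularity may be checked on a dense Zariski open subset.
\item Fix a set of representatives of $\C/\Z$. A flat bundle has a unique
logarithmic extension across a normal crossing divisor whose residues have
eigenvalues in this set. If the bundle is algebraic and regular, so is the
extension.
\end{itemize}

\begin{proposition}\label{prop:regular}
The rank one connections $d-\tau_j$ on $X$ have regular singularities.
\end{proposition}

\begin{proof}
We first show that $D-\omega$ is regular for some closed algebraic one-form
$\omega$ on $X$, after shrinking $X$.

Let $(\mathcal{V}',D')$ be the regular algebraic flat bundle on $\mathcal{Y}$
with the same monodromy as $D$. Let $\Phi$ be an analytic horizontal
isomorphism from it to the trivial bundle with the connection $D$. Both
connections are regular on each fibre of $\mathcal{Y}\to X$. So the
restriction $\Phi_x$ of $\Phi$ to each fibre is algebraic.

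Choose an algebraic frame of $\mathcal{V}'$ outside the zeros of a polynomial
$q(x,z)$ in $z$, divisible by $\prod(z-u_i)$. In this frame, the condition that
a matrix intertwine $D'$ and $D$ along the fibres is a linear differential
equation in $z$. Its solutions of the form $q^{-N}\cdot(\text{a polynomial in
$z$ of degree at most }N')$ are given by a finite linear system whose
coefficients are algebraic in $x$. For general $x$, one of these countably
many systems has a nonzero solution, namely $\Phi_x$. A variety is not a
countable union of proper closed subvarieties. Hence one of the systems has a
nonzero solution $\Phi_0$ over $\C(X)$.

By (iii) and Schur's lemma, $\Phi_0=f\Phi$, where $f$ depends only on $x$.
After shrinking $X$, the function $f$ is holomorphic and nowhere zero. Then
$\Phi_0$ is an algebraic isomorphism, over a dense open set, which transforms
$D'$ into $D-d\log f$. Therefore $\omega=d\log f$ is algebraic and $D-\omega$
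is regular.

Now we restrict to $z=\infty$. Choose a smooth projective compactification of
\[
(\mathcal{Y}\setminus\{z=0\})\cup(X\times\{\infty\})
\]
in which the complement of $\mathcal{Y}\setminus\{z=0\}$ has simple normal
crossings. Let $\overline X$ be the closure of $X\times\{\infty\}$. Along
$X\times\{\infty\}$, the connection $D-\omega$ on the trivial bundle is
logarithmic with residue $\Lambda$. By (ii), the eigenvalues $\lambda_j$ of
$\Lambda$ belong to a set of representatives of $\C/\Z$. The corresponding
logarithmic extension to the compactification agrees with the trivial bundle
along $X\times\{\infty\}$, by uniqueness.

On $\overline X$ this extension splits into the eigenlines of its residue. On
the $j$-th line, $D-\omega+\lambda_j\,d\log z$ induces a connection with
logarithmic poles along $\overline X\setminus X$. Over $X$ this connection is
$d-\tau_j-\omega$, which is therefore regular. Since $\tau_m=0$, the
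connection $d-\omega$ is regular, and hence so is every $d-\tau_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schlesinger}]
By Proposition \ref{prop:finite}, there is $N\ge1$ such that each $P_j^N$ is a
single-valued horizontal section of $d-N\tau_j$. This connection is regular by
Proposition \ref{prop:regular}. So $P_j^N$ is a regular function on $X$. Thus
$P$ is algebraic, and so is $A_i=P^{-1}\tilde A_iP$.
\end{proof}

\section{Algebraic Saito structures}\label{sec:saito}
We recall the potential vector field in \S\ref{sec:pvf} and the Okubo system
in \S\ref{sec:okubo}. This material is known; see \cite{KMS2020} and
\cite[\S3.1, \S5.1]{KMSh}. The main theorem is proved in \S\ref{sec:main}.

\subsection{Potential vector fields}\label{sec:pvf}

\begin{definition}[\cite{Sabbah}]
A Saito structure on a manifold $M$ consists of a torsion-free flat connection
$\nabla$ on $TM$, a commutative associative multiplication $*$ on $TM$ with
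unit $e$, and a vector field $E$, such that the tensor $\nabla*$ is symmetric
in its three arguments and
\[
\mathrm{Lie}_E(*)=*,\qquad\nabla e=0,\qquad\nabla(\nabla E)=0 .
\]
\end{definition}

We work near a point of $M$ and put $n=\dim M$. The eigenvalues
$w_1,\ldots,w_n$ of the flat endomorphism $W=\nabla E$ are called the
\emph{weights}. Since $We=[e,E]=e$, we may take $w_n=1$. We call the structure
\emph{non-resonant} if $w_j-w_k\notin\Z$ for $j\ne k$, and we assume this
until the end of \S\ref{sec:saito}. Then no weight is $0$ or $-1$, and there
are flat coordinates $t^1,\ldots,t^n$ with
\[
e=\partial_n,\qquad E=\sum_jw_jt^j\partial_j .
\]

Write $\partial_i*\partial_j=\sum_kC_{ij}^k\partial_k$. Let $C_i$ and
$\mathcal{U}$ be the matrices of $\partial_i*$ and $E*$, and put
$C=\sum C_i\,dt^i$. The axioms give $dC=0$ and
$E(C_{ij}^k)=(1+w_k-w_i-w_j)C_{ij}^k$. Hence
\begin{equation}\label{structure}
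dC=0,\quad C\wedge C=0,\quad[\mathcal{U},C]=0,\quad d\mathcal{U}=C+[W,C].
\end{equation}
The \emph{potential vector field} is $(g^1,\ldots,g^n)$, where
\begin{equation}\label{potential}
g^k=\frac{1}{1+w_k}\sum_{j=1}^n\frac{w_jt^j\,\mathcal{U}^k_j}{1+w_k-w_j}.
\end{equation}
By \eqref{structure}, $\partial_jg^k=\mathcal{U}^k_j/(1+w_k-w_j)$. Therefore
\[
\partial_i\partial_jg^k=C_{ij}^k,\qquad E(g^k)=(1+w_k)g^k .
\]
These two properties determine $g^k$.

\subsection{The Okubo system}\label{sec:okubo}
We call the structure \emph{semisimple} if $\mathcal{U}$ has $n$ distinct
eigenvalues $u_1,\ldots,u_n$. In this case let $\pi_1,\ldots,\pi_n$ be its
spectral projectors. Since $C$ commutes with $\mathcal{U}$, it is a combination
of the $\pi_i$. By \eqref{structure},
$du_i=\tr(\pi_i\,d\mathcal{U})=\tr(\pi_iC)$. Thus
\[
C=\sum_i\pi_i\,du_i .
\]
The map $x\mapsto x*$ is injective, so $u_1,\ldots,u_n$ are local
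coordinates. Evaluating $C$ on $E$ gives $E=\sum u_i\,\partial/\partial u_i$.

For $\nu\in\C$ we put
\begin{equation}\label{residues}
A_i=(W-\nu)\pi_i .
\end{equation}
All matrices here are written in the flat frame.

\begin{lemma}\label{lem:okubo}
The matrices \eqref{residues} satisfy the Schlesinger equations
\eqref{schlesinger}, and their sum is $W-\nu$.
\end{lemma}

\begin{proof}
Put $\Theta=C-dz$ and $L=(\mathcal{U}-z)^{-1}$. The form in \eqref{pfaff} is
$\Omega=(W-\nu)L\Theta$. By \eqref{structure}, $L$ commutes with $\Theta$, and
\[
d\Theta=0,\qquad\Theta\wedge\Theta=0,\qquad dL=-L(\Theta+[W,\Theta])L .
\]
Therefore
\[
d(L\Theta)=L\Theta\wedge WL\Theta=L\Theta\wedge(W-\nu)L\Theta ,
\]
and $d\Omega=\Omega\wedge\Omega$.
\end{proof}

Let $B$ be the matrix of $W$ in an eigenframe of $\mathcal{U}$, and let
$U=\diag(u_1,\ldots,u_n)$. The matrix $B$ is well defined up to diagonal
conjugation. For fixed $u$ and invertible $W-\nu$, the substitution
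$Y=(W-\nu)Z$ turns \eqref{pfaff} into the Okubo system
\begin{equation}\label{okubo}
(z-U)\frac{dZ}{dz}=(B-\nu)Z .
\end{equation}

\begin{definition}
(1) The constants $B_{ii}=\tr(W\pi_i)$ are called the \emph{exponents}.\\
(2) The Saito structure is \emph{irreducible} if \eqref{okubo} has irreducible
monodromy for some $\nu$.\\
(3) Its \emph{isomonodromic deformation is algebraic} if all products
\[
B_{i_1i_2}B_{i_2i_3}\cdots B_{i_ki_1}
\]
are algebraic functions of $u$.
\end{definition}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:saito}
Consider a non-resonant, semisimple and irreducible Saito structure with
rational exponents. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The potential vector field is algebraic in the flat coordinates.
\item[(b)] The weights are rational and the isomonodromic deformation is
algebraic.
\end{enumerate}
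\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The functions $C_{ij}^k$ are algebraic in $t$. So are
$\mathcal{U}$, $u_i$ and $\pi_i$. Since $u$ is a system of coordinates, $t$ is
algebraic in $u$. Hence the traces $\tr(W\pi_{i_1}\cdots W\pi_{i_k})$, which
are the products in question, are algebraic in $u$. Moreover $t^j$ is a nonzero
algebraic function of $u$ which is homogeneous of degree $w_j$. Therefore $w_j$
is rational.

(b)$\Rightarrow$(a). The monodromy matrices of \eqref{okubo} can be taken to be
entire functions of $\nu$. By Burnside's theorem, reducibility is an analytic
condition on them. So the monodromy is irreducible outside a discrete set of
values of $\nu$. Choose a rational number $\nu$ outside this set and different
from the weights.

By Lemma \ref{lem:okubo}, the matrices \eqref{residues} satisfy conditions
(i)--(iii) of Theorem \ref{thm:schlesinger}. The traces of their products are
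polynomials in the products $B_{i_1i_2}\cdots B_{i_ki_1}$, so they are
algebraic. By that theorem, the entries of $A_i$ in the flat frame are
algebraic in $u$. Hence so are the entries of
\[
\mathcal{U}=(W-\nu)^{-1}\sum_iu_iA_i .
\]
The equation $\mathcal{U}e=E$ reads $\mathcal{U}^j_n=w_jt^j$. Thus $t$ is
algebraic in $u$. Both are systems of coordinates, so $u$ is algebraic in $t$.
It follows that $\mathcal{U}$ is algebraic in $t$, and (a) follows from
\eqref{potential}.
\end{proof}

\section{The sixth Painlev\'e equation}\label{sec:pvi}

\subsection{Algebraic solutions}
Let $A_1,A_2,A_3$ be a solution of \eqref{schlesinger} by $2\times2$ matrices
of rank one, with
\[
\tr A_i=\theta_i,\qquad A_1+A_2+A_3=\diag(\kappa_1,\kappa_2),\qquad
\kappa_1\ne\kappa_2 .
\]
Normalize $(u_1,u_2,u_3)$ to $(0,1,s)$. By Jimbo and Miwa
\cite[Appendix C]{JM}, the zero $y(s)$ of the upper right entry of
$\sum A_i/(z-u_i)$ satisfies $\mathrm{P_{VI}}$, provided that it is not
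identically $0$, $1$, $s$ or $\infty$. Up to a simultaneous diagonal
conjugation, the matrices $A_i$ are then rational functions of $s$, $y$ and
$dy/ds$.

Write $A_i=a_i\otimes\alpha_i$ and put
\[
B_y=\big(\alpha_i(a_j)\big)_{1\le i,j\le3}.
\]
The eigenvalues of $B_y$ are $\kappa_1,\kappa_2,0$. The passage between the
$2\times2$ system and the Okubo system of $B_y$ is the one used in
\cite{Boalch} and \cite{KMS2020}. We say that a three-dimensional semisimple
Saito structure \emph{corresponds to} $y$ if its matrix $B$ is diagonally
conjugate to the sum of $B_y$ and a constant scalar matrix. Such structures are
constructed in \cite{KMS2020}. The dual convention is covered by replacing
$A_i$ with $-{}^tA_i$.

\begin{corollary}\label{cor:pvi}
Let $y$ be an algebraic solution of $\mathrm{P_{VI}}$ as above. Assume that
\begin{itemize}
\item $\theta_1,\theta_2,\theta_3,\kappa_1,\kappa_2$ are rational,
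\item none of $\kappa_1$, $\kappa_2$, $\kappa_1-\kappa_2$ is an integer,
\item the monodromy matrices $r_1,r_2,r_3$ of the $2\times2$ system are
different from $1$ and generate an irreducible group.
\end{itemize}
Then every Saito structure corresponding to $y$ has an algebraic potential
vector field.
\end{corollary}

\begin{proof}
The weights are obtained from $\kappa_1,\kappa_2,0$ by adding a constant, which
is rational because one weight equals $1$. So the structure is non-resonant,
and its weights and exponents are rational. The closed products of entries of
$B_y$ are the traces $\tr(A_{i_1}\cdots A_{i_k})$. They are rational in
$s,y,dy/ds$, so the isomonodromic deformation is algebraic.

It remains to check irreducibility. For generic $\mu$, the Okubo system with
matrix $B_y+\mu-1$ is the additive middle convolution of $(A_1,A_2,A_3)$ with
parameter $\mu-1$. We use the following theorem of Dettweiler and Reiter
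\cite{DR}. Suppose that a Fuchsian system has irreducible monodromy with at
least two $r_i\ne1$, that $\mu\notin\Z$, and that
\begin{gather*}
\operatorname{rank}A_i=\operatorname{rank}(r_i-1),\\
\operatorname{rank}\Big(\sum A_i+\mu\Big)
=\operatorname{rank}\big(e^{2\pi\sqrt{-1}\mu}\,r_1\cdots r_n-1\big).
\end{gather*}
Then the monodromy of its additive middle convolution with parameter $\mu-1$
is Katz's middle convolution of $(r_i)$, which is irreducible \cite{Katz}. In
our case the first two ranks are $1$, and the last two are $2$ for generic
$\mu$. So the Saito structure is irreducible, and Theorem \ref{thm:saito}
applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:schlesinger} also applies directly to $2\times2$ systems with
any number of poles, that is, to Garnier systems. Under its hypotheses, the
diagonal factor which is left undetermined by the conjugation invariants is an
algebraic function.
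\end{remark}

\subsection{A resonant example}\label{sec:resonant}
The implication (b)$\Rightarrow$(a) of Theorem \ref{thm:saito} fails without
non-resonance. Consider the three-dimensional Saito structure of the
$\epsilon$-system \cite{AL} with $\epsilon=1/2$. Its idempotents are the
$\partial/\partial u_i$, and its flat coordinates are the solutions of
\[
2(u_i-u_j)\frac{\partial^2t}{\partial u_i\partial u_j}
=\frac{\partial t}{\partial u_i}-\frac{\partial t}{\partial u_j}
\quad(i\ne j),\qquad
\sum_i\frac{\partial t}{\partial u_i}=\text{constant}.
\]
In the frame of idempotents, $B_{ii}=0$ and $B_{ij}=1/2$ for $i\ne j$. Thus
$B$ is constant, the exponents vanish, and the weights are $-1/2,-1/2,1$. The
Okubo system is the middle convolution of the rank one system with residues
$1/2,1/2,1/2$, so the structure is irreducible.

However, the elliptic periods
\[
\oint\frac{dz}{\sqrt{(z-u_1)(z-u_2)(z-u_3)}}
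\]
are flat coordinates, and they are transcendental in $u$. By the first part of
the proof of Theorem \ref{thm:saito}, the functions $C_{ij}^k$ cannot all be
algebraic in the flat coordinates. Hence this structure has no algebraic
potential vector field.

\end{document}
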